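\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[hmargin=2.8cm, vmargin={3.5cm, 3.2cm}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\capacity}{\operatorname{cap}}
\numberwithin{equation}{section}

\begin{document}

\title{Norms of Chebyshev polynomials on rectifiable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Chebyshev polynomials $T_n$ of a rectifiable Jordan curve $\Gamma$ satisfy
\[
\lim_{n\to\infty}\frac{\|T_n\|_\Gamma}{\capacity(\Gamma)^n}=1 .
\]
This contains the theorem of Mi\~na-D\'iaz, Rubin and Wennman on piecewise Dini-smooth curves with corners and cusps. Our trial polynomials are coefficients of a weighted power of the Faber generating function. They can be bounded by the triangle inequality, and corners and cusps need no analysis of their own.
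\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\Gamma\subset\bC$ be a Jordan curve, with supremum norm $\|\cdot\|_\Gamma$ and logarithmic capacity $\capacity(\Gamma)$. The monic polynomial of degree $n$ with least norm on $\Gamma$ is the \emph{Chebyshev polynomial} $T_n$. Its size is measured by the \emph{Widom factor}, which obeys Szeg\H{o}'s lower bound \cite{szego}:
\begin{equation}\label{eq:szego}
\calW_n(\Gamma)\coloneqq\frac{\|T_n\|_\Gamma}{\capacity(\Gamma)^n}\geq 1 .
\end{equation}
Indeed, let $\psi(w)=\capacity(\Gamma)w+O(1)$ map $\Delta\coloneqq\{w\in\overline{\bC}:|w|>1\}$ conformally onto the exterior of $\Gamma$, and apply the maximum principle to $T_n(\psi(w))/w^n$.

Upper bounds traditionally come from the \emph{Faber polynomials} $F_k$, which are generated by
\begin{equation}\label{eq:generating}
h(w,z)\coloneqq\frac{w\psi'(w)}{\psi(w)-z}=\sum_{k=0}^\infty F_k(z)w^{-k},\qquad w\in\Delta,\quad z\in\Gamma .
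\end{equation}
Expanding $h$ in powers of $z/\psi(w)$ for large $w$ shows that $F_k$ has degree $k$ and leading coefficient $\capacity(\Gamma)^{-k}$. Hence $\calW_n(\Gamma)\leq\|F_n\|_\Gamma$. The right-hand side tends to $1$ for analytic curves, by Faber \cite{faber}, and for $C^{1,\alpha}$ curves, by Suetin \cite{suetin}. It no longer does so when $\Gamma$ has a corner of exterior angle greater than $\pi$.

Mi\~na-D\'iaz, Rubin and Wennman \cite[Theorem~1]{mrw} showed that $\calW_n(\Gamma)\to1$ nonetheless holds for every piecewise Dini-smooth Jordan curve, cusps allowed. They damp the Faber polynomials at the corners by a weight. To estimate the result, they combine Pommerenke's representation of $F_n$ as an oscillatory integral \cite{pommerenke65}, Gaier's theorem on bounded secant variation \cite{gaier}, a uniform Riemann--Lebesgue lemma from Pritsker \cite{pritsker}, and three lemmas on the angular variation of Dini-smooth arcs.

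Our aim is a proof that needs none of these four ingredients. A piecewise Dini-smooth curve is a finite union of $C^1$ arcs and therefore has finite length. This is the only regularity we use.

\begin{thm}\label{thm:main}
Every rectifiable Jordan curve $\Gamma$, and in particular every piecewise Dini-smooth one, satisfies
\[
\lim_{n\to\infty}\calW_n(\Gamma)=1 .
\]
\end{thm}

We have not found the rectifiable case in the literature. We do not address the second theorem of \cite{mrw}, which concerns the norms of the Faber polynomials themselves.

The earlier work closest in method is due to Andrievskii \cite[Lemma~1]{andrievskii}. Using Dzyadyk's polynomial kernels, he bounds $\calW_n$ by a constant times an integral over a level curve. Up to that constant, his estimate is essentially the unweighted case of Lemma~\ref{lem:trial} below. He obtains $\calW_n=O(\log n)$ for all continua and $\calW_n=O(1)$ for quasiconformal curves. To reach the limit $1$ we need an exact constant and a weight. Outer functions are used as weights in the work of Szeg\H{o} and Widom (see \cite{widom}, and \cite{berw} for a recent application to arcs), and the idea of suppressing an exceptional set by a weight that costs little at infinity is taken from \cite{mrw}. Comparing an integral mean with an area, as we do in Section~\ref{sec:estimates}, is a classical device for univalent functions.

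The proof rests on replacing $h$ by a high power $h^p$. For the unit circle, the coefficient of $w^{-n}$ in $h^p=(1-z/w)^{-p}$ is a multiple of $z^n$. Cauchy's estimate for this coefficient on the circle $|w|=1+p/n$ loses, as $n\to\infty$, only a factor that tends to $1$ as $p\to\infty$. Thus there is no cancellation to keep track of, and it suffices to bound $|h|$. Near almost every point of a rectifiable curve, $|h|$ behaves as it does for the circle. The remaining points are handled all at once by Koebe's theorem and a weight.

\section{Constructing trial polynomials from powers of the generating function}

\noindent We first recall the classical facts that we need. We then construct the trial polynomials, state two estimates for $h$, and deduce Theorem~\ref{thm:main}.

From now on $\Gamma$ is a rectifiable Jordan curve. Widom factors are invariant under dilations, so we assume that $\capacity(\Gamma)=1$. Then every $F_k$ is monic, and $\psi'$ is analytic and zero-free in $\Delta$ with $\psi'(\infty)=1$. We write $m$ for normalized arc length on the unit circle $\bT$.

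By Carath\'eodory's theorem, $\psi$ extends continuously to $\bT$ and maps it bijectively onto $\Gamma$. By the theorem of F.~and M.~Riesz, $\psi'$ lies in the Hardy space $H^1(\Delta)$. This has two standard consequences.
\begin{enumerate}[label=(\alph*)]
\item There is a harmonic function $V$ on $\Delta$ (including $\infty$) with $|\psi'|\leq V$.
\item For almost every $u\in\bT$, the limit $\psi'(u)\coloneqq\lim_{r\downarrow1}\psi'(ru)$ exists, is finite and nonzero, and equals the derivative of $\psi|_{\bT}$ at $u$.
\end{enumerate}
See \cite[Theorems~2.2, 2.12, 3.11 and~3.12]{duren}. The statements there concern the unit disk, and they transfer to $\psi$ through the map $\xi\mapsto1/(\psi(1/\xi)-a)$, with $a$ inside $\Gamma$.

\begin{lem}\label{lem:trial}
Let $n,p\geq1$ be integers, let $r>1$, and let $\chi:\bT\to(0,\infty)$ be measurable with $\log\chi$ bounded. Then
\[
\binom{n+p-1}{p-1}\exp\Bigl(\int_\bT\log\chi\,dm\Bigr)\,\calW_n(\Gamma)
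\leq r^n\max_{z\in\Gamma}\int_\bT\chi(u)\,|h(ru,z)|^p\,dm(u).
\]
\end{lem}

\begin{proof}
The outer function
\[
G(w)\coloneqq\exp\Bigl(\int_\bT\frac{w+ru}{w-ru}\log\chi(u)\,dm(u)\Bigr)=\sum_{j=0}^\infty g_jw^{-j}
\]
is bounded and analytic in $|w|>r$. It satisfies $|G(ru)|=\chi(u)$ almost everywhere and $g_0=\exp\int\log\chi\,dm$. For $z\in\Gamma$, the coefficient of $w^{-n}$ in $G(w)h(w,z)^p$ is
\[
Q(z)\coloneqq\sum_{j+k_1+\dots+k_p=n}g_jF_{k_1}(z)\cdots F_{k_p}(z)
=\int_\bT(ru)^nG(ru)h(ru,z)^p\,dm(u).
\]
The sum has $\binom{n+p-1}{p-1}$ terms with $j=0$. Each of them is $g_0$ times a monic polynomial of degree $n$, and all other terms have lower degree. By the minimality of $T_n$, the left-hand side in the lemma is therefore at most $\|Q\|_\Gamma$. The integral formula shows that $\|Q\|_\Gamma$ is at most the right-hand side.
\end{proof}

Fix an integer $p\geq3$ and a number $0<\epsilon<1$. For $r>1$, let $E_r$ be the closed set of those $u\in\bT$ for which
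\begin{equation}\label{eq:good}
|h(ru,\psi(v))|^p\leq\frac{1+\epsilon}{|ru-v|^p}+\frac1{r-1}\qquad\text{for all }v\in\bT .
\end{equation}
To control the other points we use the function
\[
\rho\coloneqq\bigl(|\psi'|e^{-V}\bigr)^\epsilon .
\]
Its logarithm is harmonic in $\Delta$, with value $-\epsilon V(\infty)$ at infinity. Since $\lambda e^{-\lambda}\leq\min\{\lambda,1/\lambda\}$ for $\lambda>0$, property (a) gives
\begin{equation}\label{eq:rho}
\rho\leq\min\{|\psi'|,1/|\psi'|\}^\epsilon\leq1 .
\end{equation}
The following two estimates are proved in Section~\ref{sec:estimates}.

\begin{lem}\label{lem:estimates}
With the above notation:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $m(\bT\setminus E_r)\to0$ as $r\downarrow1$.
\item For $1<r\leq2$ and $z\in\Gamma$, and with $C=4\cdot16^p/\epsilon$,
\[
\int_\bT\rho(ru)\,|h(ru,z)|^p\,dm(u)\leq C(r-1)^{1-p}.
\]
\end{enumerate}
\end{lem}

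\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq p$ put $\delta=p/n$, $r=1+\delta$ and $\eta=\delta+m(\bT\setminus E_r)$. By Lemma~\ref{lem:estimates}(i), $\eta\to0$ as $n\to\infty$. We apply Lemma~\ref{lem:trial} with
\[
\chi(u)\coloneqq\begin{cases}\rho(ru),&u\in E_r,\\ \eta\,\rho(ru),&u\in\bT\setminus E_r.\end{cases}
\]
The mean value property of $\log\rho$ and the limit $\eta\log\eta\to0$ give
\begin{equation}\label{eq:cost}
\int_\bT\log\chi\,dm=-\epsilon V(\infty)+m(\bT\setminus E_r)\log\eta\longrightarrow-\epsilon V(\infty).
\end{equation}
Let $z=\psi(v)$ be any point of $\Gamma$. Using \eqref{eq:good} and $\rho\leq1$ on $E_r$, and Lemma~\ref{lem:estimates}(ii) on its complement, we get
\begin{equation}\label{eq:split}
\delta^{p-1}\int_\bT\chi(u)\,|h(ru,z)|^p\,dm(u)
\leq(1+\epsilon)\,\delta^{p-1}\int_\bT\frac{dm(u)}{|ru-v|^p}+\delta^{p-2}+C\eta .
\end{equation}
The right-hand side does not depend on $v$, and its last two terms tend to $0$. For the first term, substitute $u=ve^{i\delta t}$ and use the identity
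\begin{equation}\label{eq:pythagoras}
|ru-v|^2=(r-1)^2+r|u-v|^2 .
\end{equation}
This yields
\[
\delta^{p-1}\int_\bT\frac{dm(u)}{|ru-v|^p}
=\frac1{2\pi}\int_{-\pi/\delta}^{\pi/\delta}\Bigl(1+\frac{4r}{\delta^2}\sin^2\frac{\delta t}2\Bigr)^{-p/2}dt
\longrightarrow I_p\coloneqq\frac1{2\pi}\int_{-\infty}^\infty\frac{dt}{(1+t^2)^{p/2}},
\]
the integrand being dominated by $(1+4t^2/\pi^2)^{-p/2}$. Moreover, $r^n\to e^p$ and $\delta^{p-1}\binom{n+p-1}{p-1}\to p^p/p!$. Inserting these limits, \eqref{eq:cost} and \eqref{eq:split} into Lemma~\ref{lem:trial}, we obtain
\[
\limsup_{n\to\infty}\calW_n(\Gamma)\leq(1+\epsilon)\,e^{\epsilon V(\infty)}\,\frac{p!\,e^p}{p^p}\,I_p .
\]
Now let $\epsilon\to0$ and then $p\to\infty$. By Stirling's formula, and by dominated convergence with majorant $(1+s^2/2)^{-1}$,
\[
\frac{p!\,e^p}{p^p}\,I_p\sim\sqrt{2\pi p}\,I_p=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty\Bigl(1+\frac{s^2}p\Bigr)^{-p/2}ds\longrightarrow1 .
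\]
Hence $\limsup_n\calW_n(\Gamma)\leq1$, and \eqref{eq:szego} completes the proof.
\end{proof}

\section{Estimates of the generating function for rectifiable curves}
\label{sec:estimates}

\noindent It remains to prove Lemma~\ref{lem:estimates}. The first part expresses the differentiability of $\psi$ at almost every boundary point.

\begin{proof}[Proof of Lemma~\ref{lem:estimates}\textnormal{(i)}]
By bounded convergence, it suffices to show that each point $u$ as in (b) belongs to $E_r$ for all $r$ close enough to $1$. As $r\downarrow1$ and $v\to u$ in $\bT$, we have
\[
\psi(ru)-\psi(u)=(\psi'(u)+o(1))(ru-u),\qquad
\psi(v)-\psi(u)=(\psi'(u)+o(1))(v-u),
\]
where the first relation comes from integrating $\psi'$ along the radius. By \eqref{eq:pythagoras}, neither $|ru-u|$ nor $|v-u|$ exceeds $|ru-v|$. Subtracting therefore gives
\[
\psi(ru)-\psi(v)=(\psi'(u)+o(1))(ru-v).
\]
Since $\psi'(ru)\to\psi'(u)\neq0$, it follows that $|ru-v|\,|h(ru,\psi(v))|\to1$. So there is a $\sigma>0$ such that, for $r-1<\sigma$ and $|v-u|<\sigma$, the left-hand side of \eqref{eq:good} is at most the first term on the right.

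For $|v-u|\geq\sigma$, the points $\psi(v)$ stay at a positive distance from $\psi(u)$, because $\psi$ is continuous and injective on $\bT$. Thus $h(ru,\psi(v))$ remains bounded as $r\downarrow1$, uniformly in these $v$, and the second term in \eqref{eq:good} eventually suffices.
\end{proof}

The second part uses no geometric information about $\Gamma$. We need only Koebe's one-quarter theorem \cite[Section~1.3]{pommerenke92}: if $f$ is analytic and injective in the disk of center $w$ and radius $R$, then its image contains the open disk of center $f(w)$ and radius $R|f'(w)|/4$.

\begin{proof}[Proof of Lemma~\ref{lem:estimates}\textnormal{(ii)}]
Put $\delta=r-1$ and $A=\{w:1+\delta/2<|w|<1+\delta\}$. The function $\rho\,|h(\cdot,z)|^p$ is the exponential of a harmonic function, so it is subharmonic in $\Delta$, including at $\infty$. Its mean over $|w|=s$ is therefore nonincreasing in $s$. Writing $dS$ for area measure, we get
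\begin{equation}\label{eq:area}
\int_\bT\rho(ru)\,|h(ru,z)|^p\,dm(u)\leq\frac1{\pi\delta}\int_A\rho(w)\,|h(w,z)|^p\,dS(w).
\end{equation}

For $w\in A$, set $\lambda=|\psi'(w)|$ and $t=|\psi(w)-z|/\delta$. The map $\psi$ omits $z$ in the disk of center $w$ and radius $\delta/2$, so Koebe's theorem gives $\lambda\leq8t$. By \eqref{eq:rho}, we then have both $\rho(w)\leq(8t)^\epsilon$ and $\rho(w)(\lambda/t)^\epsilon\leq t^{-\epsilon}$. Since $\lambda/t\leq8$ and $p-2\geq\epsilon$, these combine to
\[
\rho(w)\,(\lambda/t)^{p-2}\leq8^p\min\{t,1/t\}^\epsilon .
\]
As $|h(w,z)|\leq2\lambda/(\delta t)$, it follows that
\[
\rho(w)\,|h(w,z)|^p\leq16^p\,\delta^{2-p}\min\{t,1/t\}^\epsilon\,\frac{|\psi'(w)|^2}{|\psi(w)-z|^2}.
\]
The map $\psi$ is injective with Jacobian $|\psi'|^2$. We change variables to $\psi(w)=z+\delta te^{i\theta}$ and enlarge the domain of integration to the whole plane:
\[
\int_A\rho(w)\,|h(w,z)|^p\,dS(w)
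\leq16^p\,\delta^{2-p}\cdot2\pi\int_0^\infty\min\{t,1/t\}^\epsilon\,\frac{dt}t
=\pi C\delta^{2-p}.
\]
Together with \eqref{eq:area}, this is the desired estimate.
\end{proof}

\end{document}
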